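\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\AT}{\operatorname{AT}}

\title[Frobenius congruences and set colorings]{Frobenius Congruences for Graph Polynomials, Set Colorings, and a Question of Erd\H{o}s, Rubin and Taylor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05C31, 05C72, 11T06}
\keywords{Alon--Tarsi number, graph polynomial, set coloring, choosability, paintability, Frobenius map, lexicographic product}

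\begin{document}

\begin{abstract}
We extend the Alon--Tarsi theorem to colorings in which every vertex receives $m$ colors from a list $m$ times as long. The extension holds, also on-line, whenever $m$ is a power of a prime not dividing the Alon--Tarsi coefficient. It follows from a Frobenius congruence between the polynomials of a graph and of its clique blow-up. For these $m$, it answers the multiplication question of Erd\H{o}s--Rubin--Taylor positively for Alon--Tarsi graphs. A second congruence, of Lucas type, gives every sufficiently large $m$ for a class of regular graphs. In particular, each cycle-plus-triangles graph is $(3m,m)$-choosable for all but finitely many $m$. We do not settle the question for every $m$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In what follows, $G=(V,E)$ is a finite simple graph on $n$ linearly ordered vertices, and $\NN$ is the set of positive integers. The graph polynomial of $G$ is
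$$
P_G=\prod_{uv\in E,\ u<v}(x_u-x_v).
$$
Given $f:V\to\NN$, let $\gamma(G,f)\ge0$ be the greatest common divisor of the coefficients in $P_G$ of the monomials $\prod_vx_v^{d(v)}$ with $d(v)<f(v)$ for all $v$. We call $G$ \emph{$f$-Alon--Tarsi} if $\gamma(G,f)\ne0$. The least constant $f$ with this property is the Alon--Tarsi number $\AT(G)$.

For $g:V\to\NN$ and $m\in\NN$, the graph $G$ is \emph{$(g,m)$-choosable} if, for all lists $L_v$ with $|L_v|\ge g(v)$, there are $m$-element sets $S_v\subseteq L_v$ such that $S_u\cap S_v=\varnothing$ whenever $uv\in E$. Alon--Tarsi \cite{AlonTarsi} proved that an $f$-Alon--Tarsi graph is $(f,1)$-choosable. They also showed that, if an orientation has out-degrees $d(v)$, then the coefficient of $\prod_vx_v^{d(v)}$ is, up to sign, the number of its even spanning Eulerian subdigraphs minus the number of odd ones.

Erd\H{o}s--Rubin--Taylor \cite{ERT} asked whether $(a,b)$-choosability implies $(am,bm)$-choosability. Dvo\v{r}\'ak--Hu--Sereni \cite{DHS} found a $4$-choosable graph that is not $(8,2)$-choosable, and Gu--Xu \cite{GuXu} recently found a planar $3$-choosable graph that is not $(6,2)$-choosable. On the other hand, the implication holds for $2$-choosable graphs \cite{TuzaVoigt}, and bounds obtained by the kernel method can always be multiplied by $m$ \cite{Galvin,GutnerTarsi}. The latter fact covers orientations without odd directed cycles. This paper concerns the corresponding question for the polynomial method, where odd cycles and cancellation are allowed.

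\begin{question}\label{q:main}
Is an $f$-Alon--Tarsi graph $(mf,m)$-choosable for every $m\in\NN$?
\end{question}

\medskip
\noindent\textbf{A Frobenius congruence for graph polynomials.}
Let $G[K_m]$ be obtained from $G$ by replacing each vertex by an $m$-clique and each edge by a complete bipartite graph. To every coefficient $c_1$ of $P_G$ we attach a coefficient $c_m$ of $P_{G[K_m]}$. Theorem \ref{thm:frobenius} states that
\begin{equation}\label{eq:intro-frobenius}
c_{qb}\equiv c_b\pmod p
\quad\text{for every } q=p^e \text{ and } b\in\NN.
\end{equation}
To prove it, we write $c_m$ as a weighted count of set colorings from arbitrary lists in an arbitrary field. We then work in characteristic $p$ and take the lists to be unions of cosets of $\FF_q$. Translation cancels all colorings except those made of whole cosets, and what remains is the $q$th power of the count at the smaller scale.

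\medskip
\noindent\textbf{Set colorings of Alon--Tarsi graphs.}
Our main result answers Question \ref{q:main} for prime powers outside an explicit finite set of characteristics. Paintability, the on-line form of choosability, is recalled in Section \ref{sec:colorings}.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Let $q$ be a power of a prime that does not divide $\gamma(G,f)$. Then $G[K_q]$ is $qf$-Alon--Tarsi. Moreover, $G$ is $(qf,q)$-choosable and $(qf,q)$-paintable.}
\medskip

For instance, if an orientation with out-degrees $d$ has an odd number of spanning Eulerian subdigraphs, then $G$ is $(2d+2,2)$-choosable. For other multiplicities, Theorem \ref{thm:additive} shows that every $f$-Alon--Tarsi graph is $((m+n)f,m)$-choosable for all $m$. Theorem \ref{thm:coprime} removes the error term for all large $m$ coprime to a modulus depending on $G$ and $f$.

The closest earlier result for large $m$ is due to Alon--Tuza--Voigt \cite{ATV}, who identified the fractional choice number with the fractional chromatic number $\chi^*$. For a constant $k$, their theorem gives $(km,m)$-choosability for all large $m$ if $\chi^*(G)<k$, and for sufficiently divisible $m$ if $\chi^*(G)=k$. The divisibility condition is needed in that generality. Indeed, let $A,B,C$ be disjoint $m$-sets and put the lists $A\cup B$, $B\cup C$, $C\cup A$ on each side of $K_{3,3}$. Each side must use at least $\lceil3m/2\rceil$ of the $3m$ colors, so $K_{3,3}$ is not $(2m,m)$-choosable for any odd $m$. Theorem \ref{thm:main} applies at prime values of $m$, including small ones, and it permits the list size to vary from vertex to vertex.

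\medskip
\noindent\textbf{A Lucas congruence and cycles plus triangles.}
Two well-known applications of the Alon--Tarsi theorem are the cycle-plus-triangles theorem of Fleischner--Stiebitz \cite{FS} and the list edge-coloring of regular graphs. In both, $G$ is $2(k-1)$-regular and has no independent set with more than $n/k$ vertices, so the ratio $k$ leaves no fractional slack. For such graphs, Theorem \ref{thm:lucas} gives
$$
c_{p+a}\equiv c_1c_a\pmod p
$$
for all primes $p$ that are large in terms of $G$ and $a$. This yields the following statement, in which no arithmetic condition is imposed on $m$.

\medskip
\noindent\textbf{Theorem \ref{thm:large}.}
\emph{Let $k\ge2$, and let $G$ be a $2(k-1)$-regular graph with independence number at most $n/k$ and $\AT(G)\le k$. Then $G$ is $(km,m)$-choosable for all sufficiently large $m$.}

\medskip
\noindent\textbf{Scope and related techniques.}
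These results do not answer Question \ref{q:main} in full. The first case left undecided is $m=2$ with $\gamma(G,f)$ even. Our interpolation formula is derived from the coefficient formula of Schauz \cite{SchauzCoefficient}, Laso\'n \cite{Lason} and Karasev--Petrov \cite{KarasevPetrov}, and is a version of symmetric interpolation as in Chen--Louck \cite{ChenLouck}. Counting orbits modulo $p$ was applied to Alon--Tarsi coefficients by Drisko \cite{Drisko} and Schauz \cite{SchauzPrime}. The technique of deducing a characteristic-zero statement at scale $q$ from an exact Frobenius identity, after discarding finitely many primes, was used for Hilbert functions by Dinh--H\`a \cite{DinhHa}.

\section{A Frobenius congruence for graph polynomials}\label{sec:frobenius}

In this section we fix $d:V\to\ZZ_{\ge0}$ with $\sum_vd(v)=|E|$. Products over edges $uv$ are always taken with $u<v$. Order the vertices $(v,i)$ of $G[K_m]$ lexicographically, so that
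$$
P_{G[K_m]}
=
\prod_{v\in V}\prod_{1\le i<j\le m}(x_{v,i}-x_{v,j})
\prod_{uv\in E}\prod_{i,j=1}^m(x_{u,i}-x_{v,j}).
$$
Let $c_m\in\ZZ$ be the coefficient in this polynomial of
\begin{equation}\label{eq:monomial}
\prod_{v\in V}\prod_{i=1}^m x_{v,i}^{\,m(d(v)+1)-i}.
\end{equation}
Thus $c_1$ is the coefficient of $\prod_vx_v^{d(v)}$ in $P_G$.

\subsection{Interpolation over set colorings}

We first recall the coefficient formula of \cite{SchauzCoefficient,Lason,KarasevPetrov}, together with its short proof.

\begin{lemma}\label{lem:coefficient}
Let $A_1,\ldots,A_s$ be nonempty finite subsets of a field $K$, and let $Q\in K[z_1,\ldots,z_s]$ have total degree at most $\sum_i(|A_i|-1)$. The coefficient of $\prod_iz_i^{|A_i|-1}$ in $Q$ equals
$$
\sum_{a\in A_1\times\cdots\times A_s}
\frac{Q(a)}{\prod_i\prod_{a'\in A_i\setminus\{a_i\}}(a_i-a')}.
$$
\end{lemma}

\begin{proof}
By linearity we may take $Q=\prod_iz_i^{j_i}$, in which case the sum factors over $i$. By Lagrange interpolation, the $i$th factor is $0$ if $j_i<|A_i|-1$ and is $1$ if $j_i=|A_i|-1$. The degree bound implies that either $j_i=|A_i|-1$ for all $i$, or $j_i<|A_i|-1$ for some $i$.
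\end{proof}

For finite subsets $A,B$ of a field, put
$$
R(A,B)=\prod_{a\in A}\prod_{b\in B}(a-b).
$$
Given finite lists $L=(L_v)_{v\in V}$ in that field and a family $S=(S_v)_{v\in V}$ of subsets $S_v\subseteq L_v$, of any sizes, define
\begin{equation}\label{eq:weight}
\omega_L(S)=\frac{\prod_{uv\in E}R(S_u,S_v)}{\prod_{v\in V}R(S_v,L_v\setminus S_v)}.
\end{equation}
The denominator is never zero. The numerator is nonzero exactly when $S_u\cap S_v=\varnothing$ for every edge $uv$. We then call $S$ \emph{proper}.

\begin{proposition}\label{prop:interpolation}
Let $K$ be a field, and let $L_v\subseteq K$ satisfy $|L_v|=m(d(v)+1)$ for all $v$. Then, in $K$,
\begin{equation}\label{eq:interpolation}
c_m=\sum_S\omega_L(S),
\end{equation}
where $S$ runs over all families of $m$-element sets $S_v\subseteq L_v$.
\end{proposition}

\begin{proof}
Set $Q=P_{G[K_m]}\prod_{v,i}x_{v,i}^{i-1}$. Its degree is
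$$
m^2|E|+nm(m-1)=\sum_vm(|L_v|-1),
$$
and $c_m$ is the coefficient of $\prod_{v,i}x_{v,i}^{|L_v|-1}$ in $Q$. Apply Lemma \ref{lem:coefficient}, using the set $L_v$ for each of the variables $x_{v,1},\ldots,x_{v,m}$.

A term vanishes if two variables belonging to the same vertex take equal values. Group the other terms according to the sets $S_v$ of values taken at each vertex. The factors coming from $E$ contribute $\prod_{uv}R(S_u,S_v)$, regardless of how these sets are ordered. Write $S_v=\{s_1,\ldots,s_m\}$. The part of the denominator belonging to $v$ is also independent of the order, and equals
$$
R(S_v,L_v\setminus S_v)\prod_{i\ne j}(s_i-s_j).
$$
Summing the remaining factors at $v$ over all orders gives
$$
\sum_{\sigma\in\mathfrak S_m}\prod_{i<j}(s_{\sigma(i)}-s_{\sigma(j)})\prod_is_{\sigma(i)}^{i-1}
=
\prod_{i<j}(s_i-s_j)\cdot\det(s_j^{i-1})_{i,j}
=
\prod_{i\ne j}(s_i-s_j).
$$
After cancellation, the group indexed by $S$ contributes $\omega_L(S)$.
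\end{proof}

\subsection{Cosets in characteristic \texorpdfstring{$p$}{p}}

The left side of \eqref{eq:interpolation} does not depend on the lists, so we may choose them to have many symmetries. Let $q=p^e$, let $K=\overline{\FF}_p$, and set
$$
\psi:K\longrightarrow K,
\quad
\psi(x)=x^q-x=\prod_{w\in\FF_q}(x+w).
$$
This is a surjective additive map with kernel $\FF_q$. If every $L_v$ is a union of cosets of $\FF_q$, then $w\in\FF_q$ acts on families by $S+w=(S_v+w)_v$.

\begin{lemma}\label{lem:fixed}
Let $A_v\subseteq K$ satisfy $|A_v|=b(d(v)+1)$, and put $L_v=\psi^{-1}(A_v)$. The sum of $\omega_L(S)$ over the $\FF_q$-fixed families of $qb$-element sets equals $c_b$ in $K$.
\end{lemma}

\begin{proof}
For $x,y\in K$, each element of $\FF_q$ is a difference $w-w'$ in exactly $q$ ways. Hence
$$
R(x+\FF_q,y+\FF_q)=\psi(x-y)^q=(\psi(x)-\psi(y))^q.
$$
It follows that $R(\psi^{-1}(B),\psi^{-1}(B'))=R(B,B')^q$ for all finite $B,B'\subseteq K$.

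The fixed families are exactly those of the form $S_v=\psi^{-1}(B_v)$, with $B_v\subseteq A_v$ and $|B_v|=b$. For such a family, $L_v\setminus S_v=\psi^{-1}(A_v\setminus B_v)$, and so $\omega_L(S)=\omega_A(B)^q$. Additivity of Frobenius and Proposition \ref{prop:interpolation} now give
$$
\sum_B\omega_A(B)^q=\Bigl(\sum_B\omega_A(B)\Bigr)^q=c_b^{\,q}=c_b,
$$
the last equality holding because $c_b$ is an integer.
\end{proof}

\begin{theorem}\label{thm:frobenius}
For every prime power $q=p^e$ and every $b\in\NN$,
$$
c_{qb}\equiv c_b\pmod p.
$$
\end{theorem}

\begin{proof}
Compute $c_{qb}$ by Proposition \ref{prop:interpolation}, using the lists of Lemma \ref{lem:fixed}. Since \eqref{eq:weight} involves only differences and the lists are translation invariant, $\omega_L(S+w)=\omega_L(S)$ for all $w\in\FF_q$. Every orbit with more than one element has size divisible by $p$, and therefore contributes zero in $K$. The fixed families contribute $c_b$.
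\end{proof}

\section{Set colorings of Alon--Tarsi graphs}\label{sec:colorings}

We now apply Theorem \ref{thm:frobenius} to Question \ref{q:main}. A function on $V$ is also regarded as a function on the vertices of $G[K_m]$ that is constant on each of the cliques $\{v\}\times\{1,\ldots,m\}$.

\subsection{Prime-power multiplicities}

In the \emph{$(g,m)$-painting game}, each vertex $v$ starts with $g(v)$ tokens. In each round, Lister marks a nonempty set of vertices that have fewer than $m$ colors and removes one token from each of them. Painter then gives a new color to an independent set of marked vertices. Painter loses if some vertex has no tokens and fewer than $m$ colors at the end of a round. The graph is \emph{$(g,m)$-paintable} if Painter can avoid losing. Schauz \cite{SchauzPaint} proved that every $f$-Alon--Tarsi graph is $(f,1)$-paintable.

\begin{theorem}\label{thm:main}
Let $q$ be a power of a prime $p$ that does not divide $\gamma(G,f)$. Then $G[K_q]$ is $qf$-Alon--Tarsi. Moreover, $G$ is $(qf,q)$-choosable and $(qf,q)$-paintable.
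\end{theorem}

\begin{proof}
Choose $d$ with $d(v)<f(v)$ for all $v$ such that the coefficient $c_1$ of $\prod_vx_v^{d(v)}$ in $P_G$ is not divisible by $p$. Since $P_G$ is homogeneous, $\sum_vd(v)=|E|$. Theorem \ref{thm:frobenius} gives $c_q\ne0$. For $m=q$, the exponent of $x_{v,i}$ in \eqref{eq:monomial} is less than $qf(v)$. This proves the first assertion.

Given lists of sizes at least $qf(v)$, shorten them to sizes $q(d(v)+1)$ and identify the colors with distinct rational numbers. Some term of \eqref{eq:interpolation} is nonzero, and the corresponding family is proper. Thus $G$ is $(qf,q)$-choosable.

Finally, $G[K_q]$ is $(qf,1)$-paintable by Schauz's theorem. Painter plays on $G$ by simulating a winning strategy on $G[K_q]$. Whenever $v$ is marked, all its uncolored copies are marked in the simulated game, and $v$ is colored whenever one of its copies is. An independent set of $G[K_q]$ contains at most one copy of each vertex and projects to an independent set of $G$, so these moves are legal. Every uncolored copy of $v$ has as many tokens as $v$. Hence $v$ cannot run out of tokens with fewer than $q$ colors.
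\end{proof}

\begin{remark}
The absolute values of the coefficients of $P_G$ sum to at most $2^{|E|}$. If $G$ is $f$-Alon--Tarsi, then Theorem \ref{thm:main} therefore excludes at most $|E|$ primes.
\end{remark}

\subsection{Fractional colorings and an additive error}

Letting the prime grow gives a fractional form of the Alon--Tarsi theorem. For lists $L_v$ contained in a finite set $C$ and for $z\in C$, let $\mathcal I_z$ be the collection of independent subsets of $\{v:z\in L_v\}$, including the empty set.

\begin{proposition}\label{prop:fractional}
Let $G$ be $f$-Alon--Tarsi. Suppose that real weights $w_z\ge0$ satisfy $\sum_{z\in L_v}w_z\ge f(v)$ for all $v$. Then there are real numbers $y_{z,I}\ge0$, for $z\in C$ and $I\in\mathcal I_z$, such that
$$
\sum_{I\in\mathcal I_z}y_{z,I}=w_z\quad(z\in C),
\qquad
\sum_{z\in C}\ \sum_{I\in\mathcal I_z,\ v\in I}y_{z,I}=1\quad(v\in V).
$$
\end{proposition}

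\begin{proof}
Let $p\nmid\gamma(G,f)$ be prime, and replace each color $z$ by $\lceil pw_z\rceil$ copies. The new lists have sizes at least $pf(v)$, so Theorem \ref{thm:main} gives a proper family of $p$-element sets. Let $p\,y^{(p)}_{z,I}$ be the number of copies of $z$ that are used on exactly the vertices of $I$. The numbers $y^{(p)}_{z,I}$ satisfy the second group of equations, and they satisfy the first with $\lceil pw_z\rceil/p$ in place of $w_z$. They are bounded, and any limit point as $p\to\infty$ is a solution.
\end{proof}

\begin{theorem}\label{thm:additive}
If $G$ is $f$-Alon--Tarsi, then it is $((m+n)f,m)$-choosable for every $m\in\NN$.
\end{theorem}

\begin{proof}
Take lists of sizes $(m+n)f(v)$, apply Proposition \ref{prop:fractional} with $w_z=1/(m+n)$, and multiply the solution by $m+n$. We find that the polytope
$$
y\ge0,
\quad
\sum_Iy_{z,I}=1\quad(z\in C),
\quad
\sum_z\sum_{I\ni v}y_{z,I}=m+n\quad(v\in V)
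$$
is nonempty. An extreme point has at most $|C|+n$ positive coordinates, and every color accounts for at least one. Hence, for all but at most $n$ colors $z$, there is a set $I_z$ with $y_{z,I_z}=1$. Use each of these colors on $I_z$ and discard the others. A discarded color contributes at most $1$ at any vertex, so every vertex retains at least $m$ colors.
\end{proof}

\subsection{Periodicity}

The next lemma allows us to pass from infinitely many multiplicities in a residue class to all large multiplicities in that class. We use the theorem of Ginsburg--Spanier \cite{GinsburgSpanier} that a set of nonnegative integers definable by a first-order formula in $(\ZZ_{\ge0},+)$ is a finite union of points and arithmetic progressions.

\begin{lemma}\label{lem:periodic}
For every $G$ and $f$ there are $M,m_0\in\NN$ such that, for $m\ge m_0$, the $(mf,m)$-choosability of $G$ depends only on $m$ modulo $M$.
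\end{lemma}

\begin{proof}
Up to renaming colors, a list assignment is determined by the numbers $w_U$, for $\varnothing\ne U\subseteq V$, where $w_U$ counts the colors that belong to $L_v$ exactly for $v\in U$. It suffices to consider lists of sizes exactly $mf(v)$. Thus $G$ is $(mf,m)$-choosable if and only if, for all nonnegative integers $w_U$ satisfying
$$
\sum_{U\ni v}w_U=f(v)m\quad(v\in V),
$$
there are nonnegative integers $y_{U,I}$, indexed by the independent sets $I\subseteq U$, satisfying
$$
\sum_Iy_{U,I}=w_U\quad(\varnothing\ne U\subseteq V),
\qquad
\sum_U\sum_{I\ni v}y_{U,I}=m\quad(v\in V).
$$
For fixed $G$ and $f$, the number of variables is fixed and all equations are linear with constant integer coefficients. This is a first-order formula in the free variable $m$, so the cited theorem applies.
\end{proof}

\begin{theorem}\label{thm:coprime}
If $G$ is $f$-Alon--Tarsi, then there is $M\in\NN$ such that $G$ is $(mf,m)$-choosable for all sufficiently large $m$ coprime to $M$.
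\end{theorem}

\begin{proof}
Take $M$ and $m_0$ from Lemma \ref{lem:periodic}. By Dirichlet's theorem, every invertible residue class modulo $M$ contains a prime $p\ge m_0$ that does not divide $\gamma(G,f)$. Apply Theorem \ref{thm:main} to this prime.
\end{proof}

\section{A Lucas congruence and cycles plus triangles}\label{sec:lucas}

To reach the other residue classes, we need to add multiplicities as well as multiply them. In this section, $k\ge2$, and $G$ is a $2(k-1)$-regular graph with independence number at most $n/k$. Then $|E|=(k-1)n$, and we define $c_m$ using the constant function $d=k-1$. This is the only exponent vector of degree $|E|$ with all entries less than $k$. Hence $\AT(G)\le k$ if and only if $c_1\ne0$.

\subsection{Adding a prime}

We use one list for all vertices. It has two parts: the first is a union of cosets of $\FF_p$, and the second is sent to infinity.

\begin{theorem}\label{thm:lucas}
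For every $a\in\NN$ and every prime $p>2|E|a^2k^2+1$,
$$
c_{p+a}\equiv c_1c_a\pmod p.
$$
\end{theorem}

\begin{proof}
Let $K=\overline{\FF}_p$. Choose a union $X\subseteq K$ of $k$ cosets of $\FF_p$ and a set $Y\subseteq K$ with $|Y|=ak$. Work over the rational function field $K(T)$, and give every vertex the list
$$
L=X\cup(T+Y),
$$
which has $(p+a)k$ elements. A family $S$ occurring in \eqref{eq:interpolation} for $m=p+a$ has the form
$$
S_v=S'_v\cup(T+S''_v),
\quad
S'_v\subseteq X,
\quad
S''_v\subseteq Y.
$$
Write $|S'_v|=p-t_v$ and $|S''_v|=a+t_v$. Since $0\le|S''_v|\le ak$, we have $|t_v|\le ak<p$.

Only proper families contribute. In a proper family, each color is used on at most $n/k$ vertices. Therefore $\sum_v|S'_v|\le pn$ and $\sum_v|S''_v|\le an$, which together give
\begin{equation}\label{eq:balance}
\sum_vt_v=0.
\end{equation}

Separate the differences in \eqref{eq:weight} according to the parts of $L$ containing their two terms. This gives
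$$
\omega_L(S)=\omega_X(S')\,\omega_Y(S'')\,\rho_{S',S''}(T),
$$
where the first two factors lie in $K$ and
$$
\rho_{S',S''}(T)
=
\frac{\prod_{uv\in E}R(S'_u,T+S''_v)\,R(T+S''_u,S'_v)}
{\prod_{v\in V}R(S'_v,T+(Y\setminus S''_v))\,R(T+S''_v,X\setminus S'_v)}.
$$
The degree in $T$ of the factor at an edge $uv$ is
$$
(p-t_u)(a+t_v)+(a+t_u)(p-t_v)=2ap+(p-a)(t_u+t_v)-2t_ut_v.
$$
With $d=k-1$, the degree of the factor at a vertex $v$ is
$$
(p-t_v)(ad-t_v)+(a+t_v)(pd+t_v)=2apd+(p-a)(d-1)t_v+2t_v^2.
$$
The constant terms cancel because $|E|=dn$. The linear terms sum to zero by regularity and \eqref{eq:balance}. Consequently,
\begin{equation}\label{eq:degree}
\deg\rho_{S',S''}=-2\sum_{uv\in E}t_ut_v-2\sum_vt_v^2\le2|E|a^2k^2<p-1.
\end{equation}

Every $\rho\in K(T)$ is uniquely a sum $g+h$, where $g\in K[T]$ and $h$ vanishes at infinity. Put $\lambda(\rho)=g(0)$. This functional is $K$-linear and fixes constants, so Proposition \ref{prop:interpolation} gives
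\begin{equation}\label{eq:constant-term}
c_{p+a}=\sum_{S\text{ proper}}\omega_X(S')\,\omega_Y(S'')\,\lambda(\rho_{S',S''})
\end{equation}
in $K$.

Let $w\in\FF_p$ act by $(S',S'')\mapsto(S'+w,S'')$. This preserves properness and the two factors $\omega_X(S')$ and $\omega_Y(S'')$. It replaces $\rho_{S',S''}(T)$ by $\rho_{S',S''}(T-w)$. If $g$ is the polynomial part of $\rho_{S',S''}$, then
$$
\sum_{w\in\FF_p}\lambda\bigl(\rho_{S',S''}(T-w)\bigr)=\sum_{w\in\FF_p}g(-w)=0.
$$
Here we used \eqref{eq:degree} and the vanishing of the power sums of $\FF_p$ in degrees $0,\ldots,p-2$. Thus the orbits of size $p$ contribute nothing to \eqref{eq:constant-term}.

For a fixed pair, $p$ divides every $|S'_v|$. Since $|t_v|<p$, all $t_v$ are zero. The function $\rho_{S',S''}$ then has degree zero, and its numerator and denominator have leading coefficients $(-1)^{pa|E|}$ and $(-1)^{padn}$, respectively. These are equal, so $\lambda(\rho_{S',S''})=1$. As improper families have weight zero, \eqref{eq:constant-term} becomes
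$$
c_{p+a}=\Bigl(\sum_{S'}\omega_X(S')\Bigr)\Bigl(\sum_{S''}\omega_Y(S'')\Bigr),
$$
where $S'$ runs over the $\FF_p$-fixed families of $p$-element sets and $S''$ over all families of $a$-element sets. The first sum is $c_1$ by Lemma \ref{lem:fixed}, and the second is $c_a$ by Proposition \ref{prop:interpolation}.
\end{proof}

\subsection{All large multiplicities}

We can now meet every residue class, including those that share a factor with $c_1$.

\begin{theorem}\label{thm:large}
Let $k\ge2$, and let $G$ be a $2(k-1)$-regular graph with independence number at most $n/k$ and $\AT(G)\le k$. Then $G$ is $(km,m)$-choosable for all sufficiently large $m$. Moreover, every infinite arithmetic progression in $\NN$ contains infinitely many $m$ for which $\AT(G[K_m])\le km$.
\end{theorem}

\begin{proof}
Let $\mathcal N=\{m\in\NN:c_m\ne0\}$, so that $1\in\mathcal N$. If $a\in\mathcal N$, then Theorem \ref{thm:lucas} shows that $a+p\in\mathcal N$ for every sufficiently large prime $p$. Fix $M\in\NN$. There are infinitely many primes $p\equiv1\pmod M$. Hence, whenever $\mathcal N$ meets the class of $a$ modulo $M$, it meets the class of $a+1$ in an infinite set. By induction, $\mathcal N$ meets every class modulo $M$ in an infinite set.

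For $m\in\mathcal N$, the monomial \eqref{eq:monomial} shows that $\AT(G[K_m])\le km$, and Proposition \ref{prop:interpolation} shows that $G$ is $(km,m)$-choosable. This proves the second assertion. The first follows by taking $M$ as in Lemma \ref{lem:periodic}.
\end{proof}

A \emph{cycle-plus-triangles graph} is a $4$-regular graph that is the edge-disjoint union of a Hamilton cycle and a family of vertex-disjoint triangles.

\begin{corollary}\label{cor:triangles}
Every cycle-plus-triangles graph is $(3m,m)$-choosable for all but finitely many $m$.
\end{corollary}

\begin{proof}
The triangles partition the vertices, so the independence number is at most $n/3$. Fleischner--Stiebitz \cite{FS} proved that the coefficient of $\prod_vx_v^2$ in $P_G$ is nonzero. Apply Theorem \ref{thm:large} with $k=3$.
\end{proof}

The list size $3m$ cannot be lowered, since the graph contains a triangle.

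\section{Further consequences}\label{sec:further}

We close with applications to edge colorings, to uniquely list-colorable graphs, and to the growth of $\AT(G[K_m])$.

\subsection{Edge colorings}

For a simple graph $H$, let $\mathcal L(H)$ be its line graph, and let $mH$ be the multigraph in which every edge of $H$ is repeated $m$ times.

\begin{corollary}\label{cor:edges}
Let $H$ be $k$-regular with $k\ge2$, and suppose that $\AT(\mathcal L(H))=k$. Then $\mathcal L(H)$ is $(km,m)$-choosable for all sufficiently large $m$. Furthermore, $mH$ has list chromatic index $km$ whenever $m$ is a power of a prime not dividing $\gamma(\mathcal L(H),k)$, and also for infinitely many $m$ in every infinite arithmetic progression in $\NN$.
\end{corollary}

\begin{proof}
The graph $\mathcal L(H)$ is $2(k-1)$-regular and has $k|V(H)|/2$ vertices. Its independent sets are matchings of $H$ and have at most $|V(H)|/2$ elements. Proper edge colorings of $mH$ are proper vertex colorings of $\mathcal L(H)[K_m]$, which contains a clique of size $km$. The assertions follow from Theorems \ref{thm:main} and \ref{thm:large} and the Alon--Tarsi theorem.
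\end{proof}

By Schauz \cite{SchauzPrime}, the hypothesis holds for $H=K_{\ell+1}$ when $\ell$ is an odd prime.

\subsection{Unique list colorings}

Akbari--Mirrokni--Sadjad \cite{AMS} proved the case $q=1$ of the following statement. Under their hypothesis, no prime has to be excluded.

\begin{corollary}\label{cor:unique}
Suppose that $\sum_vf(v)=n+|E|$, and that $G$ has exactly one proper coloring from some lists of sizes $f(v)$. Then $G$ is $(qf,q)$-choosable and $(qf,q)$-paintable for every prime power $q$.
\end{corollary}

\begin{proof}
Put $d=f-1$ and let $p$ be any prime. Identify the colors in the given lists with distinct elements of $\overline{\FF}_p$. For $m=1$, the sum \eqref{eq:interpolation} has exactly one nonzero term, so $p\nmid c_1$. Hence $\gamma(G,f)=1$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Alon--Tarsi numbers of blow-ups}

Applying Theorem \ref{thm:main} to the blow-ups themselves shows that their normalized Alon--Tarsi numbers converge.

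\begin{corollary}\label{cor:limit}
For every graph $G$,
$$
\lim_{m\to\infty}\frac{\AT(G[K_m])}{m}
=
\inf_{b\ge1}\frac{\AT(G[K_b])}{b}
\le\AT(G).
$$
\end{corollary}

\begin{proof}
Write $A(m)=\AT(G[K_m])$. The polynomial of a subgraph divides that of the whole graph, so $A$ is nondecreasing. Fix $b\in\NN$. Since $G[K_b][K_p]\cong G[K_{pb}]$, Theorem \ref{thm:main} gives $A(pb)\le pA(b)$ for all large primes $p$. Let $p_m$ be the least prime that is at least $m/b$. By the prime number theorem, $p_m/m\to1/b$. Therefore
$$
\limsup_{m\to\infty}\frac{A(m)}m
\le
\lim_{m\to\infty}\frac{p_mA(b)}m
=
\frac{A(b)}b.
$$
Taking the infimum over $b$ completes the proof.
\end{proof}

\end{document}
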